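\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hF}{\breve{F}}
\newcommand{\TT}[1]{T_{\aleph_0}\!\ast #1}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A grid theorem for $\Pi$-graphs, and excluding the Farey graph]{A grid theorem for $\Pi$-graphs, and the structure\\ of graphs without a Farey graph minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\Pi$-graph is an infinitely edge-connected graph in which no two vertices are joined by infinitely many independent paths. We prove that a graph is a minor of all $\Pi$-graphs of sufficiently large vertex-connectivity if and only if it is countable, planar and of bounded tree-width. We also give an exact structure theorem for the graphs without a Farey graph minor, and we show that a graph has an infinitely edge-connected minor if and only if one of its blocks contains a subdivided infinite binary tree.
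\end{abstract}

\maketitle

\section{Introduction}

\noindent The Farey graph is infinitely edge-connected, and yet no two of its vertices are joined by infinitely many independent paths. Kurkofka~\cite{K1} called the graphs with these two properties \emph{$\Pi$-graphs}, and he proved that all of them have a Farey graph minor. He also proved that every infinitely edge-connected graph has the Farey graph or $\TT{1}$ as a minor~\cite{K2}. Here $\TT{a}$ denotes the $\aleph_0$-regular tree together with $a$ \emph{apex} vertices, each adjacent to the entire tree. Counterparts have since been found for immersions~\cite{KK} and for uncountable edge-connectivity~\cite{PRS}.

Two questions remain. The Farey graph is outerplanar and only $2$-connected, so which further minors appear as the vertex-connectivity of a $\Pi$-graph grows? And since the theorems above give only sufficient conditions for containing these minors, what do the graphs look like that avoid them? We answer both questions.

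A graph has \emph{bounded tree-width} if its tree-width is at most some $w\in\N$.

\begin{mainthm}\label{thm:grid}
The following are equivalent for every graph $H$:
\begin{enumerate}
\item there is $k\in\N$ such that $H$ is a minor of every $k$-connected $\Pi$-graph;
\item $H$ is countable, planar and of bounded tree-width.
\end{enumerate}
In \textup{(i)}, the number $k$ can be chosen to depend only on the tree-width of $H$.
\end{mainthm}

This should be compared with the grid theorem of Robertson and Seymour~\cite{GM5}, by which large tree-width forces precisely the finite planar graphs as minors. The role of the grids is taken here by certain $k$-connected planar $\Pi$-graphs $A_k$ of bounded tree-width (Proposition~\ref{prop:Ak}). By Theorem~\ref{thm:grid}, each $A_k$ is a minor of every sufficiently connected $\Pi$-graph. For arbitrary infinitely edge-connected graphs exactly one further family is needed.

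\begin{mainthm}\label{thm:two}
For all $w,a\in\N$ there is $k\in\N$ such that every $k$-connected graph whose degrees are all infinite contains $\TT{a}$ as a minor, or contains every countable planar graph of tree-width at most $w$ as a minor.
\end{mainthm}

We turn to the second question. The \emph{torso} of a graph $G$ on a vertex set $U$ is the graph on $U$ in which two vertices are adjacent if $G$ has a path between them with no inner vertex in~$U$. We call a tree-decomposition \emph{straight} if every cycle of the graph is covered by the bags along some path of the decomposition tree. Let $\cS$ be the smallest class that contains the finite graphs and contains a graph $G$ whenever one of the following holds:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} there is $U\subset V(G)$ such that the torso on $U$ lies in $\cS$, and every component of $G-U$ lies in $\cS$ and has a finite neighbourhood;
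\item\label{S2} $G$ has a straight tree-decomposition whose adhesion sets have bounded finite size and whose torsos lie in $\cS$.
\end{enumerate}

\begin{mainthm}\label{thm:structure}
A graph, of any cardinality, has no Farey graph minor if and only if it lies in~$\cS$.
\end{mainthm}

This adds the Farey graph to the short list of infinite graphs whose exclusion is understood exactly, which includes the complete graphs and the half-grid~\cite{RST} and the regular trees~\cite{ST}. Our method also shows that the hypothesis of the main theorem of~\cite{K2} can be weakened until it becomes necessary.

\begin{mainthm}\label{thm:blocks}
The following are equivalent for every graph $G$:
\begin{enumerate}
\item $G$ has an infinitely edge-connected minor;
\item some block of $G$ contains a subdivision of the infinite binary tree;
\item $G$ has the Farey graph or $\TT{1}$ as a minor.
\end{enumerate}
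\end{mainthm}

Theorem~\ref{thm:blocks} has a finite relative: $2$-connected graphs of large path-width contain a given outerplanar graph or a given apex-forest as a minor. This was proved by Dang and Thomas~\cite{DT} and by Huynh, Joret, Micek and Wood~\cite{HJMW}. The closest earlier results on infinite graphs of large finite connectivity describe the minors forced by one end of large degree or by one infinite highly connected set~\cite{OOT,GH}. Those minors are combs, ladders, complete bipartite graphs and their generalisations, all of bounded path-width.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:best} constructs the graphs $A_k$. After an outline of the proofs in Section~\ref{sec:strategy}, we establish Theorems~\ref{thm:grid} and~\ref{thm:two} in Sections~\ref{sec:plans} and~\ref{sec:tracks}. Sections~\ref{sec:trees} and~\ref{sec:final} contain the proofs of Theorems~\ref{thm:structure} and~\ref{thm:blocks}.

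\section{Preliminaries}\label{sec:prelim}

\noindent Our terminology is that of~\cite{D}. Branch sets of minors may be infinite. A countable graph is \emph{planar} if all its finite subgraphs are. We shall use that $T_{\aleph_0}$ is a minor of the infinite binary tree.

The \emph{halved Farey graph} $\hF$ is built from a single blue edge in $\omega$ steps. In each step we add, for every blue edge, a new vertex joined by blue edges to its two ends, and the old edges lose their colour. The \emph{Farey graph} $F$ consists of two copies of $\hF$ that share their initial edge. We need three facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $F$ is a minor of $\hF$; see \cite[Lemma~2.1]{K1}.
\item\label{F2} If $X$ is a finite vertex set, then every component of $\hF-X$ contains a copy of~$\hF$.
\item\label{F3} Any three vertices of $\hF$ lie on a cycle.
\end{enumerate}
For~\ref{F2}, note that a vertex $v\notin X$ is incident with a blue edge at every late step, and that the copy of $\hF$ built on a sufficiently late such edge avoids~$X$. For~\ref{F3}, take the initial edge together with the blue edges of a late step.

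The half-grid has an $\hF$ minor. Indeed, keep one upward path for each vertex constructed so far, ordered from left to right as on the blue path. At each step spread these paths apart, and between any two consecutive ones start a new path that is joined to both.

The torsos of a tree-decomposition are the torsos on its bags, in the sense of the introduction. Two observations will be used without further mention. If every branch set of a model of $H$ in $G$ meets $U$, then $H$ is a minor of the torso on~$U$. If every component of $G-U$ has at most two neighbours, then the torso on $U$ is a minor of~$G$.

Given a rooted tree-decomposition $(T,(V_t)_{t\in T})$ and an edge $e$ of $T$, we write $V_e$ for the adhesion set at $e$, and $C_e$ for the set of vertices that lie only in bags above~$e$. The following strengthening of a theorem from~\cite{RST} is due to Albrechtsen, Jacobs, Knappe and Pitz.

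\begin{theorem}[{\cite[Theorem~1 and \S1.2]{AJKP}}]\label{thm:AJKP}
Every graph $G$ without a half-grid minor has a rooted tree-decomposition into finite bags such that:
\begin{enumerate}
\item for every edge $e$ of $T$, the graph $G[C_e]$ is connected and $N(C_e)=V_e$;
\item for all edges $e\le f$ of $T$ there are as many disjoint $V_e$--$V_f$ paths in $G$ as the least size of a set $V_g$ with $e\le g\le f$;
\item $\liminf_{e\in R}|V_e|$ is finite for every ray $R$ of $T$.
\end{enumerate}
\end{theorem}

\section{Highly connected planar \texorpdfstring{$\Pi$}{Pi}-graphs}\label{sec:best}

\noindent Let $k\ge 2$ and $n:=2k+2$. To construct $A_k$ we begin with an $n$-cycle, the \emph{cell} of level~$0$. Inside every cell $v_1\ldots v_n$ of level $\ell$ we place a subdivided star with $n$ legs of length $k$ and leaves $u_1,\ldots,u_n$, and we join $u_i$ to $v_i$ and $v_{i+1}$ (indices modulo~$n$). The vertex $v_i$ forms an $n$-cycle with the legs ending in $u_{i-1}$ and~$u_i$. These $n$ cycles are the \emph{children} of the cell, and they are cells of level $\ell+1$. The graph $A_k$ is the union of all cells. The level of a vertex is the least level of a cell containing it. Every cell of level $\ell+1$ has exactly one vertex of level at most~$\ell$.

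\begin{proposition}\label{prop:Ak}
$A_k$ is a countable, planar, $k$-connected $\Pi$-graph of bounded tree-width.
\end{proposition}

\begin{proof}
Clearly $A_k$ is countable and planar. Taking each cell together with the star inside it as a bag gives a tree-decomposition of bounded width.

The cells of level $\ell$ form a connected graph that contains all vertices of level at most~$\ell$. These graphs are edge-disjoint for distinct $\ell$, so $A_k$ is infinitely edge-connected. Let $x$ and $y$ have level at most~$\ell$. No cell of level $\ell+1$ contains both, so every $x$--$y$ path other than an edge has an inner vertex of level at most $\ell+1$. There are only finitely many such vertices. Hence $A_k$ is a $\Pi$-graph.

For a cell $C$ let $A(C)$ be the union of $C$ and all its descendants. We first show that $A(C)-v$ is connected for every $v\in C$. Let $C=C_0,C_1,\ldots$ be the successive descendants of $C$ that contain~$v$. Let $L_j$ be the union of the graphs $A(C')$ over the children $C'\ne C_{j+1}$ of~$C_j$. Then $L_j$ is connected, avoids $v$, and contains all other vertices of $C_j$ and of~$C_{j+1}$. So $\bigcup_j L_j$ is connected, and it covers $A(C)-v$.

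Now let $X$ be a set of fewer than $k$ vertices, all of level at most~$\ell$. We have just seen that $A(C)-X$ is connected for all cells $C$ of level $\ell+1$. For any cell $C$, the graphs $A(C')$ of its children cover the vertices of $A(C)$, and consecutive children share $k+1$ vertices. Downward induction on the level shows that $A_k-X$ is connected.
\end{proof}

Proposition~\ref{prop:Ak} proves (i)$\to$(ii) in Theorem~\ref{thm:grid}. It also shows that the second outcome of Theorem~\ref{thm:two} is needed, since $\TT{3}$ is not planar. The first outcome is needed because $\TT{k}$ is $k$-connected and infinitely edge-connected but has no infinite set of disjoint cycles. Finally, Theorem~\ref{thm:grid} requires infinite branch sets: no $\Pi$-graph has a $K_{2,\aleph_0}$ minor with finite ones.

\section{Overall proof strategy}\label{sec:strategy}

\noindent To prove Theorems~\ref{thm:grid} and~\ref{thm:two} we cut the planar graph into a tree of finite plane graphs of bounded size, which we call plans. Each plan is then built, from bottom to top, along a family of parallel rays in the host graph. The difficulty is to hand a group of edges over to the next plan while other edges continue on \emph{both} sides of the group. This is where we use infinite degrees. A vertex on the middle ray has a neighbour in an infinite part of the graph that avoids all the rays, and high connectivity allows us to lead the whole group there.

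To prove Theorem~\ref{thm:structure} we show that a graph which cannot be taken apart by deleting finite sets, cutting along rays and cutting along separations of order at most two contains the half-grid as a minor, or contains three disjoint strands that branch together like a binary tree. Both yield a Farey graph minor. Among the separations of order two, the only remaining source of a Farey graph minor is an abundance of cycles that run into three directions.

\section{Plans}\label{sec:plans}

\begin{definition}
A \emph{plan} is a finite multigraph drawn in the closed upper half-plane. Its vertices on the boundary line are its \emph{inputs}; they have degree one and are enumerated from left to right. Some other vertices are designated as \emph{outlets}, each with an enumeration of its edges that follows their cyclic order in one of the two directions. The remaining vertices are \emph{ordinary}, and every edge has an ordinary end.

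A plan is \emph{upright} if its edges are vertically monotone, its vertices other than inputs have distinct heights, and the edges at each outlet arrive from below, enumerated from left to right or from right to left. Its \emph{width} is the largest number of edges that meet a horizontal line.
\end{definition}

Consider a rooted tree of plans in which the root has no inputs, and every plan has one child for each of its outlets, with as many inputs as that outlet has edges. Delete all inputs and outlets, and fuse the $i$th edge at each outlet with the edge at the $i$th input of the corresponding child. We say that the resulting graph is \emph{assembled} from these plans.

\begin{proposition}\label{prop:plans}
For every $w$ there is $m$ such that every countable planar graph $H$ of tree-width at most $w$ is a minor of a graph assembled from upright plans of width at most~$m$.
\end{proposition}

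The cutting argument below is a standard one for finite planar graphs; compare~\cite{GM3}.

\begin{proof}
After adding bridges we may assume that $H$ is connected and has an edge, and that $w\ge1$. Put $q:=w+2$. A \emph{piece} is a countable graph $J$ with a finite sequence of distinct \emph{roots} such that deleting the roots leaves a graph of tree-width at most $w$, and every finite subgraph containing the roots can be drawn in a closed disc with exactly the roots on the boundary, in the given order.

Let $J$ be a finite piece with $r\le 4q+1$ roots, drawn in this way. We cut the disc along an arc~$\gamma$, in one of two ways. This produces smaller discs. Each contains a new piece, whose roots are the copies on its boundary of the old roots and of the vertices on~$\gamma$.

(a) If $r<4q$ and $e$ is an edge at a root, we take $\gamma=e$ and delete~$e$. We obtain one or two pieces, each with at most $r+2$ roots.

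(b) If $r\ge 4q$, we divide the roots into four consecutive intervals $Z_1,\ldots,Z_4$ of size at least~$q$. Suppose that there are $q$ disjoint $Z_1$--$Z_3$ paths and $q$ disjoint $Z_2$--$Z_4$ paths, all without roots in their interiors. Each path of the first kind meets each of the second. So the unions of the interiors of two paths, one of each kind, form a bramble of order at least $w+2$ that avoids the roots. This is impossible. We may therefore assume that a set $X$ of fewer than $q$ vertices separates $Z_1$ from $Z_3$ in $J-Z_2-Z_4$. By planarity there is an arc $\gamma$ joining the two boundary segments between $Z_1$ and $Z_3$ that meets $J$ only in $X$ and possibly in roots at its two ends. We may assume that its interior touches the boundary only in~$X$. Each new disc misses $Z_1\setminus X$ or $Z_3\setminus X$, so each new piece has at most $r-q+|X|<r$ roots.

We record a cut by a plan. This has an ordinary vertex for each old root and each vertex on $\gamma$, and an input attached to each old root. It has an outlet in each new disc, with one edge for each root of the new piece, leading to the vertex of which that root is a copy. In case~(a) it also contains the edge~$e$. The size of this plan is bounded in terms of~$w$.

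The same cuts exist for countable pieces. Indeed, cut the members of an increasing sequence of finite subgraphs that exhausts~$J$. Pass to a subsequence on which the plan is constant and the role of each vertex and edge of $J$ is eventually constant. The role of a vertex is the ordinary vertex that represents it or the new piece that contains it. The role of an edge is the new piece that contains it, together with the roots it is incident with there. As there are finitely many roles, such a subsequence exists. In the limit we obtain the new pieces. An ordinary vertex may now represent no vertex of $J$, in which case its copies are isolated roots.

Enumerate $E(H)$ and pick $x\in H$. Start with the plan consisting of $x$ joined to an outlet, and with the piece $H$ rooted at~$x$. Cut all pieces recursively. In case~(a) take as $e$ the earliest edge of the piece that is incident with a root. As $H$ is connected, such an edge exists unless the piece has no edges, and then we finish with a plan without outlets.

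Every edge of $H$ is eventually chosen in~(a). Otherwise there is an infinite nested sequence of pieces with a non-empty set $E'$ of common edges. Some $e'\in E'$ is incident with $x$ or with an edge outside $E'$, so $e'$ is eventually incident with a root. Case~(a) occurs infinitely often in the sequence, and from then on it always deletes an edge earlier than~$e'$, a contradiction.

In the assembled graph, the ordinary vertices representing a given vertex of $H$ form a connected set. These sets are the branch sets of a model of~$H$. Finally, only finitely many plans occur up to homeomorphism, and each can be made upright by redrawing it and subdividing edges. This gives the bound~$m$.
\end{proof}

\section{Tracks, and the proof of Theorems~\ref{thm:grid} and~\ref{thm:two}}\label{sec:tracks}

\begin{theorem}\label{thm:host}
For all $m,a\ge 2$ there is $k$ with the following property. If $G$ is $k$-connected and all its degrees are infinite, then
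\begin{enumerate}
\item every graph assembled from upright plans of width at most $m$ is a minor of~$G$, or
\item $G$ has a $\TT{a}$ minor in which the branch sets of the apex vertices are singletons.
\end{enumerate}
\end{theorem}

Put $q:=m^2$. Choose $k$ so large that every connected graph on $k-a$ vertices has a spanning tree with at least $4q+1$ leaves, or a path on $4q+1$ vertices whose inner vertices have degree two. To see that this is possible, take a spanning tree with as many leaves as possible. If it has few leaves, it contains a long path of vertices of degree two in the tree. If a vertex $v$ well inside that path had a further edge $vu$, then adding $vu$ and deleting the second edge of the tree path from $v$ to $u$ would increase the number of leaves.

Let $G$ be as in Theorem~\ref{thm:host}, and assume that (ii) fails. We may assume that $G$ is countable, since a routine closure argument gives a countable $k$-connected subgraph with infinite degrees. We may also assume that $G$ has no $K^{\aleph_0}$ minor, as (i) holds otherwise.

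A \emph{region} is a non-empty connected vertex set with a finite neighbourhood. Regions are infinite, because degrees are. If $K$ is a region and $X$ is finite, then the components of $K\setminus X$ are regions. Every region contains two disjoint regions, for otherwise it would be infinitely connected and have a $K^{\aleph_0}$ minor.

\begin{lemma}\label{lem:few}
For every region $K$ and finite set $X$ there is a region $K'\subset K\setminus X$ with fewer than $a$ neighbours in~$X$.
\end{lemma}

\begin{proof}
Choose $K'$ so that $D:=N(K')\cap X$ is minimal. Then every vertex of $D$ has a neighbour in every region inside~$K'$. Given such a region $L$ and a vertex $u\in L$, pick disjoint regions $L_0,L_1\subset L$. Let $B\subset L$ be a finite connected set that contains $u$, meets $L_0$ and $L_1$, and contains a neighbour of each vertex of~$D$. For $i=0,1$ repeat this with a component of $L_i\setminus B$ and a neighbour of $B$ in it. The sets $B$ form a model of the infinite binary tree, and each of them is adjacent to all of~$D$. Since (ii) fails, $|D|<a$.
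\end{proof}

\begin{definition}
A \emph{track} in a region $K$ consists of a set $D$ of fewer than $a$ vertices, regions $C_0\supset C_1\supset\cdots$ in $K\setminus D$ with empty intersection, and disjoint rays $P_{-2q},\ldots,P_{2q}$ in $K\setminus D$, each with a tail in every~$C_j$. We require that
\[S_j:=N(C_j)\setminus D\subset C_{j-1}\qquad\text{and}\qquad |S_j|\ge k-a\qquad\text{for all }j\ge1.\]
Two of the rays are \emph{adjacent} if every $C_j$ contains a \emph{rung} between them, that is, a path joining them that avoids the other rays. We further require one of the following:
\begin{enumerate}[label=(\Roman*)]
\item\label{I} every two of the rays are adjacent;
\item\label{II} consecutive rays are adjacent, and whenever a path in $C_0$ leaves a ray $P_i$ with $|i|<2q$, the next of the rays that it meets, if any, is $P_{i-1}$, $P_i$ or~$P_{i+1}$.
\end{enumerate}
\end{definition}

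Reversing the order of its rays turns a track into a track. Adjacency of rays, a dichotomy of the kind \ref{I}/\ref{II}, and the switches used below (under the name of transition boxes) appear in work of Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen~\cite{U2,U3}.

\begin{lemma}\label{lem:track}
Every region contains a track.
\end{lemma}

\begin{proof}
Enumerate $V(G)$. By Lemma~\ref{lem:few}, the given region contains nested regions $C_j$ such that $C_j$ avoids the first $j$ vertices and has fewer than $a$ neighbours among them. Let $D$ be the set of vertices with a neighbour in every~$C_j$. Then $|D|<a$. Passing to a subsequence we achieve that $C_0$ avoids $D$ and $S_j\subset C_{j-1}$, and that each $S_j$ separates $G-D$. As $G-D$ is $(k-a)$-connected, we have $|S_j|\ge k-a$, and there are $k-a$ disjoint $S_1$--$S_j$ paths in $G-D$ for every~$j$.

The part of $G-D$ between $S_j$ and $S_{j+1}$ has a finite subgraph that realises all patterns of disjoint paths between vertices of $S_j\cup S_{j+1}$ which that part realises. So all our $S_1$--$S_j$ paths can be found in one locally finite subgraph. By K\H{o}nig's infinity lemma there are $k-a$ disjoint rays in $S_1\cup C_1$, each with a tail in every~$C_j$.

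Adjacency defines a graph on these rays, which is connected because the $C_j$ are. If it has a spanning tree with at least $4q+1$ leaves, we keep $4q+1$ leaves and discard all other rays. This gives~\ref{I}. Otherwise we drop finitely many $C_j$, so that $C_0$ contains no rung between non-adjacent rays. Then we keep the rays of a path on $4q+1$ vertices whose inner vertices have degree two. This gives~\ref{II}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:host}]
Let a tree of upright plans of width at most $m$ be given. We treat the plans one at a time, parents before children. Each plan receives a region with a track, and uses finitely many vertices of that region. Its children receive disjoint regions inside it. The root receives $V(G)$.

We sweep a plan from bottom to top. The edges crossing the sweep line are represented by disjoint paths, the \emph{strands}, which currently end on distinct rays of the track, in their order from left to right. We maintain the following condition:
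\begin{itemize}
\item[$(*)$] The tails of the rays beyond the ends of the strands, and some $C_j$, contain no vertex used so far and avoid the regions given to children of the plan.
\end{itemize}

A strand can be moved to an adjacent ray that carries no strand, along a rung in a sufficiently late~$C_j$. Choosing many rungs, each beyond the previous ones, we obtain a finite subgraph with an \emph{exit} $x_i$ on each ray $P_i$, and with the tails beyond the exits untouched. Through this \emph{switch} the strands can be extended to any choice of exits in the same order. In case~\ref{I} they can be extended to any choice of exits in any order.

When the sweep line reaches an ordinary vertex, we use a switch to put its incoming strands on consecutive rays, followed by one free ray for each outgoing edge. We join all these rays by rungs to form the branch set of the vertex, and we start the new strands from it.

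Now suppose that the sweep line reaches an outlet, at which $r$ consecutive strands arrive. Let $r'$ be the number of other strands, so $r+r'\le m$. We build a switch with exits $x_i$, but do not yet decide how to use it. Choose $j\ge 1$ as in $(*)$ such that $C_j$ also avoids the switch and the initial segments $P_ix_i$. Choose $2q$ disjoint finite connected sets $B_1,\ldots,B_{2q}\subset C_j$, each of which includes a set $S_l$ with $l>j$. Each $B_h$ meets every tail $x_iP_i$. Let $j'$ be so large that $C_{j'}$ avoids all the~$B_h$.

\emph{The region for the child.} Pick a vertex $v$ of $P_0$ in $C_{j'+1}$, and pick $j''$ with $v\notin C_{j''-1}$. Let $Y$ consist of $N(C_{j''})$ and of the vertices of the rays $P_i$ outside $C_{j''}$. This set is finite. Since $v$ has infinite degree, it has a neighbour in $C_{j'}\setminus Y$. This neighbour lies outside $C_{j''}$. Hence its component $K'$ in $C_{j'}\setminus Y$ is a region that avoids $C_{j''}$ and all the rays~$P_i$. We give $K'$ to the child, with a track from Lemma~\ref{lem:track}. Let $P'_1,\ldots,P'_{4q}$ be consecutive rays of that track.

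In $G-D$ there are disjoint paths $Q_1,\ldots,Q_{4q}$ from the first vertices of $P_1',\ldots,P_{4q}'$ to~$S_j$. We delete their last vertices. Then they lie in $C_j$, and each of them meets every~$B_h$. Let $y_i$ be a vertex of $P'_i$ beyond all vertices of these paths. Put $Q_i^+:=Q_i\cup P'_iy_i$, and let $J$ be the union of all $Q_i^+$ and all $G[B_h]$. No vertex lies in more than two of the connected graphs~$Q_i^+$. Therefore:
\begin{itemize}
\item[$(**)$] Every set of fewer than $2q$ vertices misses some $Q^+_i$ and some~$B_h$.
\end{itemize}

\emph{Case~\ref{II}.} By $(**)$ and Menger's theorem, $J$ contains $2q$ disjoint paths from $\{y_1,\ldots,y_{4q}\}$ to $P_{-q}\cup P_q$, each meeting these two rays only in its last vertex. By symmetry we may assume that $q$ of them end on~$P_q$. Each of these $q$ paths can be preceded by a path from $v\in P_0$ through $K'$, and $K'$ avoids the rays~$P_i$. So by~\ref{II} each of them meets all of $P_1,\ldots,P_q$, and meets no $P_i$ with $|i|>q$. Menger's theorem, applied in the union of these $q$ paths with the tails $x_1P_1,\ldots,x_qP_q$, gives $q$ disjoint paths from $x_1,\ldots,x_q$ to $\{y_1,\ldots,y_{4q}\}$.

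As $q=m^2$, the Erd\H{o}s--Szekeres theorem yields $r$ of these paths that join exits to vertices $y_i$ in an order-preserving or order-reversing way. Through the switch we lead the $r$ strands of the outlet to these exits, and from there to the~$y_i$. We lead the strands to their left to exits $x_i$ with $i<-q$, and the strands to their right to exits $x_i$ with $i>q$.

\emph{Case~\ref{I}.} Pick $z_i$ on $x_iP_i$ beyond all vertices of~$J$. Add to $J$ the paths $x_iP_iz_i$, then $r$ auxiliary vertices adjacent to all the $y_i$, and $r'$ auxiliary vertices adjacent to all the~$z_i$. A set of fewer than $r+r'$ vertices misses an auxiliary vertex and a path $x_iP_iz_i$, and by $(**)$ it misses some $Q_l^+$ and some~$B_h$. So it does not separate the exits from the auxiliary vertices. Menger's theorem gives $r+r'$ disjoint paths starting at exits, $r$ of which end at vertices $y_i$ and $r'$ at vertices~$z_i$. Since the switch realises every order, we can feed the strands into these paths so that both groups arrive in the correct order.

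In both cases $(*)$ holds again for the present plan. It also holds for the child, whose strands end at vertices $y_i$ in the order of its inputs, once we have reversed its track if necessary. When all plans have been treated, we have a model of the assembled graph in~$G$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:grid} and~\ref{thm:two}]
Theorem~\ref{thm:two} follows from Proposition~\ref{prop:plans} and Theorem~\ref{thm:host}. For (ii)$\to$(i) in Theorem~\ref{thm:grid}, apply the same two results with $a=2$. All degrees of a $\Pi$-graph are infinite, and outcome~(ii) of Theorem~\ref{thm:host} would give infinitely many independent paths between the two apex vertices. The implication (i)$\to$(ii) follows from Proposition~\ref{prop:Ak}.
\end{proof}

\section{Multiple trees}\label{sec:trees}

\noindent We begin with the recursion that produces all our remaining Farey graph minors. It is a variant of the one in~\cite{K1,K2}. A \emph{port} in $G$ is a vertex set $C$ together with an unordered pair of distinct vertices $x,y\notin C$. We write it as $(C,x,y)$.

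\begin{lemma}\label{lem:ports}
Suppose that $G$ has a non-empty family of ports in which every member $(C,x,y)$ satisfies the following two conditions.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} There are a member $(C',x',y')$ with $C'\subset C$ and disjoint connected sets $X\ni x,x'$ and $Y\ni y,y'$ in $(C\cup\{x,y\})\setminus C'$ that are joined by an edge.
\item\label{P2} There are members $(C_0,x_0,y_0)$ and $(C_1,x_1,y_1)$ with $C_0,C_1\subset C$ disjoint, and disjoint connected sets $X\ni x,x_0$, $Z\ni y_0,x_1$ and $Y\ni y_1,y$ in $(C\cup\{x,y\})\setminus(C_0\cup C_1)$.
\end{enumerate}
Then $G$ has a Farey graph minor.
\end{lemma}

\begin{proof}
We build a model of $\hF$. To each current blue edge we assign a port $(C,x,y)$ such that $x$ and $y$ lie in the branch sets of its ends, and such that the sets $C$ are disjoint from each other and from all branch sets. We use~\ref{P1} to enlarge the two branch sets so that they become adjacent. Then we apply~\ref{P2} to the new port. The sets $X$ and $Y$ enlarge the two branch sets, $Z$ starts the branch set of the new vertex, and the two ports serve the two new blue edges. In the limit we obtain an $\hF$ minor, and~\ref{F1} applies.
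\end{proof}

\begin{definition}
A \emph{$d$-fold tree} is a union of finite graphs $G_s$, indexed by the finite $0$--$1$ sequences $s$, with disjoint sets $S_s$ of $d$ vertices, such that:
\begin{enumerate}
\item $G_s$ contains $S_s$, $S_{s0}$ and $S_{s1}$, and the rest $I_s$ of $G_s$ is connected;
\item $G_s$ and $G_{si}$ meet exactly in $S_{si}$ for $i=0,1$, and all other pairs of the graphs $G_s$ are disjoint;
\item for $i=0,1$ there are $d$ disjoint $S_s$--$S_{si}$ paths in $G_s$ whose interiors are non-empty and lie in~$I_s$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:fold}
A $d$-fold tree with $d\ge3$ has a Farey graph minor. A $2$-fold tree has the Farey graph or $\TT{1}$ as a minor.
\end{lemma}

\begin{proof}
As ports we take all $(C_s,x,y)$ with $x,y\in S_s$, where $C_s$ consists of the vertices outside $S_s$ of the graphs $G_t$ with $t$ extending~$s$. Let $P_1$ and $P_2$ be disjoint paths from $x$ and $y$ to $S_r$, where $r:=s0$, as in~(iii). A path between them in $I_s$ yields~\ref{P1}.

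Extend $P_1$ and $P_2$ through $G_r$ to $S_{r0}$. Suppose that $G_s\cup G_r$ contains two disjoint paths $Q,Q'$ from $S_{r1}$ to $P_1\cup P_2$ that end on the same path, say on $P_2$, with $Q$ ending closer to~$y$. Then~\ref{P2} holds with ports at $r0$ and $r1$: let $X$ be $P_1$, let $Y$ be the union of $Q$ with the part of $P_2$ up to the end of $Q$, and let $Z$ be the union of $Q'$ with the part of $P_2$ from the end of $Q'$ onwards.

Let $d\ge3$. Take a third $S_s$--$S_r$ path $P_3$ from~(iii), and three disjoint paths in $G_r$ from $S_{r1}$ to the vertices of $P_1,P_2,P_3$ in~$S_r$. Continue the third of them backwards along $P_3$, and then along a path in $I_s$ from $P_3$ to $P_1\cup P_2$. Stop all three at their first vertex on $P_1\cup P_2$. Two of them end on the same path, so Lemma~\ref{lem:ports} applies.

Let $d=2$. For each $r$, follow two disjoint $S_{r1}$--$S_r$ paths in $G_r$ until they first meet two fixed disjoint $S_r$--$S_{r0}$ paths. Say that $r$ \emph{splits} if both end on the same path. If every sequence has an extension that splits, then we can move any port there along the paths from~(iii), and~\ref{P2} holds as above. Otherwise, for all extensions $r$ of some sequence, $G_r$ contains two disjoint connected sets that each meet $S_r$, $S_{r0}$ and~$S_{r1}$. Alternating these with~\ref{P1}, we find two disjoint models of the infinite binary tree in which corresponding branch sets are adjacent. Contracting one model to a vertex gives a $\TT{1}$ minor.
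\end{proof}

Now let $G$ have a tree-decomposition as in Theorem~\ref{thm:AJKP}. For a ray $R$ of $T$ starting at the root, put $m(R):=\liminf_{e\in R}|V_e|$, and let $D(R)$ be the set of vertices that lie in $V_e$ for all but finitely many edges $e$ of~$R$.

\begin{lemma}\label{lem:extract}
Let $d_0\ge1$. Suppose that some countable subtree of $T$ contains uncountably many rooted rays $R$ with $m(R)-|D(R)|\ge d_0$. Then there are $d\ge d_0$, a finite set $D$ and a $d$-fold tree in $G-D$ such that every vertex of $D$ has a neighbour in every~$I_s$. Moreover, $G$ has a separator of size $d+|D|$.
\end{lemma}

\begin{proof}
Uncountably many of the rays have the same values $m$ and $D$, and share an edge $e$ from which on all their adhesion sets include $D$ and have size at least~$m$. We keep only these rays. After discarding countably many, every edge of a remaining ray lies on uncountably many of them. Call an edge $f\ge e$ of a remaining ray \emph{narrow} if $|V_f|=m$. Put $S_f:=V_f\setminus D$ and $d:=m-|D|$.

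Above every narrow edge there are two incomparable narrow edges. For every narrow edge $f$ and finite set $B$ there is a narrow edge $f'>f$ with $S_{f'}\cup C_{f'}\subset C_f\setminus B$. This is because, along a remaining ray, each vertex outside $D$ lies in only finitely many of the sets $V_g\cup C_g$. For any such $f'$, Theorem~\ref{thm:AJKP}(ii) provides $d$ disjoint $S_f$--$S_{f'}$ paths, with interiors in $C_f\setminus C_{f'}$.

We choose narrow edges $f_s$ recursively and put $S_s:=S_{f_s}$. Given $f=f_s$, pick incomparable narrow edges $g_0,g_1>f$ with $S_{g_0},S_{g_1}\subset C_f$, and $d$ disjoint paths from $S_f$ to each $S_{g_i}$. By Theorem~\ref{thm:AJKP}(i) there is a finite connected set $B\subset C_f$ that contains these paths except for their first vertices, and contains a neighbour of every vertex of~$D$. Pick narrow edges $f_{si}>g_i$ with $S_{f_{si}}\cup C_{f_{si}}\subset C_{g_i}\setminus B$, and extend the paths from $S_{g_i}$ to $S_{f_{si}}$. Let $G_s$ be the union of $G[B]$ and the extended paths. These graphs form the required $d$-fold tree. Finally, $V_{f_0}$ separates $C_{f_0}$ from~$C_{f_1}$.
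\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
(iii)$\to$(i) is clear. For (i)$\to$(ii), note that every block of an infinitely edge-connected graph is infinitely edge-connected. Such a block has infinite degrees, so it contains the infinite binary tree. Being $2$-connected, it is a minor of a block of~$G$. That block has a binary tree minor, and hence contains a subdivision of the binary tree.

For (ii)$\to$(iii) we may assume that $G$ is $2$-connected and has no half-grid minor. Take a tree-decomposition as in Theorem~\ref{thm:AJKP}. As the bags are finite, every rooted ray $Q$ of the subdivided binary tree determines a rooted ray $R$ of $T$ such that $Q$ has a tail in $C_e$ for all $e\in R$. Every tail of $Q$ meets $V_e\setminus D(R)$ for all late edges $e\in R$. Hence $m(R)-|D(R)|\ge1$, and at most $m(R)$ of the rays $Q$ determine the same~$R$. So we obtain uncountably many rays~$R$. They lie in a countable subtree, because each vertex of $G$ belongs to only finitely many sets~$C_e$.

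Lemma~\ref{lem:extract} now gives $d$ and $D$ with $d+|D|\ge2$. If $D\ne\emptyset$, then the sets $I_s\cup S_s$ and a vertex of $D$ give a $\TT{1}$ minor. Otherwise $d\ge2$, and Lemma~\ref{lem:fold} applies.
\end{proof}

\section{Proof of the structure theorem}\label{sec:final}

\noindent Induction on the construction shows that $\cS$ is closed under taking subgraphs. Hence, by~\ref{S1}, if $X$ is finite and $G-X\in\cS$, then $G\in\cS$.

\begin{lemma}\label{lem:sound}
No graph in $\cS$ has a Farey graph minor.
\end{lemma}

\begin{proof}
By~\ref{F1} it suffices to show that \ref{S1} and~\ref{S2} do not create $\hF$ minors. Suppose that $G$ arises by one of these operations from graphs without $\hF$ minors, and that $G$ contains a model of~$\hF$.

In the case of~\ref{S1}, not all branch sets meet $U$, so one lies in a component $K$ of $G-U$. Only finitely many branch sets meet $N(K)$. By~\ref{F2} the component $K$ has an $\hF$ minor, a contradiction.

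In the case of~\ref{S2}, call a subtree $\Theta$ of the decomposition tree $T$ \emph{heavy} if $\hF$ contains a copy $F'$ of itself whose branch sets meet only bags of nodes in~$\Theta$. So $T$ is heavy. We claim that every heavy subtree contains two disjoint heavy subtrees.

For each edge $e$ of $T$, all but finitely many branch sets of $F'$ avoid $V_e$, and so lie strictly on one side of it. If for some $e$ both sides occur, the claim follows from~\ref{F2}. Otherwise we orient each $e$ towards the side that occurs. If all edges at some node point towards it, then every branch set of $F'$ meets its bag, and its torso has an $\hF$ minor. If there is no such node, then $T$ contains a directed ray, and every branch set of $F'$ meets all but finitely many adhesion sets along it. This is impossible, as their size is bounded. The claim follows.

So there are three disjoint heavy subtrees $\Theta_1,\Theta_2,\Theta_3$. Suppose that a path of $T$ meets all three, with $\Theta_2$ in the middle, say. By the claim, $\Theta_2$ contains a heavy subtree that avoids the finite path between $\Theta_1$ and $\Theta_3$, and we replace $\Theta_2$ with it. Now no path of $T$ meets all three subtrees. For each $\Theta_i$ pick a vertex of a copy of $\hF$ witnessing that it is heavy. By~\ref{F3}, some cycle of $G$ meets the three branch sets of these vertices. This cycle shows that the decomposition is not straight, a contradiction.
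\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $G$ has no Farey graph minor, and has a tree-decomposition of adhesion at most two whose torsos lie in~$\cS$. Then $G\in\cS$.
\end{lemma}

\begin{proof}
Suppose that $G\notin\cS$. The decomposition of a graph into its blocks is straight, and the hypotheses pass to subgraphs. So we may assume that $G$ is $2$-connected. Root the decomposition tree. For a node $t$ let $G_t$ be the subgraph induced by the bags at or above $t$, and let $C_t$ be the set of vertices that lie in no other bags. Call $t$ \emph{bad} if $G[C_t]\notin\cS$. The bad nodes form a subtree containing the root.

Let $t$ be bad. We decompose $G_t$ along the tree of bad nodes $t'\ge t$, by merging every other bag into the bag of its highest bad ancestor. The new torso at $t'$ lies in $\cS$, by~\ref{S1} with $U=V_{t'}$. As $G_t\notin\cS$, the new decomposition is not straight. Let $O$ be a cycle witnessing this. A minimal subtree whose bags cover $O$ has a node $t'$ of degree at least three. By minimality, $O$ has vertices strictly inside three different branches at~$t'$. Thus one of the following holds:
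\begin{enumerate}[label=(\alph*)]
\item $O$ meets $C_u$ for three bad children $u$ of~$t'$;
\item $O$ meets $C_u$ for two bad children $u$ of $t'$, and has a vertex outside~$G_{t'}$.
\end{enumerate}
Each of these sets $C_u$ has exactly two neighbours, both on $O$, and $O$ passes through it exactly once. In case~(b) the same is true of~$C_{t'}$.

As ports we take all $(C_t,x,y)$ such that $t$ is bad and $N(C_t)=\{x,y\}$. We have shown that there are ports strictly above every bad node. We verify the conditions of Lemma~\ref{lem:ports} for a port $(C_t,x,y)$, which will be a contradiction.

Take $O\subset G_t$ as above and two disjoint paths from $\{x,y\}$ to~$O$. They lie in $G_t$. They do not enter the sets $C_u$, and in case~(b) they do not enter~$C_{t'}$. Their ends divide $O$ into two arcs, and in both cases one arc passes through two of the sets~$C_u$. So $G_t$ contains an $x$--$y$ path $P$ through two of these sets. Deleting the two sets from $P$ leaves three disjoint subpaths, which satisfy~\ref{P2}.

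Next, as $P$ is finite, there is a port $(C_u,x',y')$ with $u>t$ such that $C_u$ avoids~$P$. Two disjoint paths from $\{x',y'\}$ to $P$ lie in $G_t$ and avoid~$C_u$. Splitting $P$ at an edge between their ends yields~\ref{P1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
One implication is Lemma~\ref{lem:sound}. For the other, let $\cW$ be the smallest class that contains the finite graphs and contains a graph $G$ whenever
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $G-X\in\cW$ for a finite set $X$, or
\item\label{W2} $G$ has a tree-decomposition of adhesion at most two with torsos in $\cW$, or
\item\label{W3} $G$ has a decomposition of bounded adhesion along a ray whose bags induce graphs in~$\cW$.
\end{enumerate}
This class is closed under subgraphs, and under disjoint unions by~\ref{W2}. In each of the three operations the constituent graphs are minors of~$G$. So, by induction, every graph in $\cW$ without a Farey graph minor lies in~$\cS$. Here we use Lemma~\ref{lem:two} for~\ref{W2}. For~\ref{W3} we use that the decomposition is straight and that its torsos have only finitely many additional edges.

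It remains to show that every graph $G$ without a Farey graph minor lies in~$\cW$. Suppose not. As $G$ has no half-grid minor, it has a tree-decomposition as in Theorem~\ref{thm:AJKP}. For a subtree $\Theta\subset T$ let $G(\Theta)$ be the union of the complete graphs on the bags $V_t$ with $t\in\Theta$. Call $\Theta$ \emph{large} if $G(\Theta)\notin\cW$. Then $T$ is large. We write $\Theta_t$ for the subtree of $\Theta$ formed by the nodes at or above~$t$. Large subtrees $\Theta$ have two properties.

\smallskip
(1) \emph{There are incomparable nodes $t,t'\in\Theta$ such that $\Theta_t$ and $\Theta_{t'}$ are large.}

The nodes $t$ with $\Theta_t$ large form a down-closed subtree of~$\Theta$. It has no maximal node $t$, since $G(\Theta_t)-V_t$ would then be a disjoint union of graphs in~$\cW$. So if (1) fails, it is a ray. By Theorem~\ref{thm:AJKP}(iii), infinitely many edges of this ray have adhesion sets of the same size. They define a decomposition of $G(\Theta)$ along a ray. Each of its parts becomes a disjoint union of graphs in $\cW$ when we delete the finitely many vertices in its bags on the ray. By \ref{W1}--\ref{W3}, $\Theta$ is not large, a contradiction.

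\smallskip
(2) \emph{For every finite set $X$ there is a large subtree $\Theta'\subset\Theta$ all of whose edges $e$ satisfy $|V_e\setminus X|\ge3$.}

Delete from $\Theta$ all edges with $|V_e\setminus X|\le2$. The components $\Theta'$ define a tree-decomposition of $G(\Theta)-X$ of adhesion at most two, with torsos $G(\Theta')-X$. By \ref{W1} and~\ref{W2}, one of them is large.

\smallskip
We now define large subtrees $\Theta^s$, with least nodes $t_s$, for all finite $0$--$1$ sequences~$s$. We start with~$T$. Given $\Theta^s$, we apply (2) with $X=V_{t_s}$, and then apply (1) to the resulting subtree to obtain $\Theta^{s0}$ and~$\Theta^{s1}$. Every infinite $0$--$1$ sequence determines a rooted ray $R$ of $T$ through the nodes $t_s$ of its initial segments. These rays are distinct and lie in a countable subtree. For each of them, the finite set $D(R)$ is included in $V_{t_s}$ for some initial segment~$s$. All later edges $e$ of $R$ but finitely many satisfy $|V_e\setminus V_{t_s}|\ge3$. Hence $m(R)-|D(R)|\ge3$. By Lemmas~\ref{lem:extract} and~\ref{lem:fold} the graph $G$ has a Farey graph minor, a contradiction.
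\end{proof}

\end{document}
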